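# The critical charge of the three-electron atom is exactly two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a fixed nucleus of real charge $Z>0$ binds three electrons if and only if $Z>2$. As $Z\downarrow2$, the binding energy of the third electron is asymptotic to $(Z-2)^2/2$. We also prove that the helium anion has no ground state when the nucleus has its physical mass. The proofs need no computer assistance and no numerical lower bound for the two-electron energy.

## 1. Results

Let $E(N,Z)$ be the bottom of the spectrum of
$$H_{N,Z}=\sum_{j=1}^N\Big(-\tfrac12\Delta_j-\frac Z{|x_j|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}$$
on $\bigwedge^N L^2(\mathbb R^3;\mathbb C^2)$. By the HVZ theorem, the essential spectrum starts at $E(N-1,Z)$.

**Previous results for $N=3$.**

- Zhislin [Zh] proved that $E(3,Z)<E(2,Z)$ for $Z>2$.
- Lieb [Lb] proved that a ground state can exist only if $N<2Z+1$. This excludes $Z\le1$.
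- Liang [L] proved that $E(3,2)=E(2,2)$ and that $H_{3,2}$ has no ground state. A remark in [L] states that the equality of energies can be extended to $Z\le2$ sufficiently close to $2$.
- Shelley, Yang and Tartakovsky [SYT] independently obtained similar results in a computer-assisted study of maximum ionization for helium and lithium. I know that work only through its description in [L].

Binding is not known to be monotone in $Z$, so the result at $Z=2$ does not settle the interval $1<Z<2$. Numerical work predicts a critical charge $Z_c\simeq2$ and a second-order transition there [SNK]. We prove both predictions.

**Theorem 1.** For every $0<Z\le2$, we have $E(3,Z)=E(2,Z)$, and $H_{3,Z}$ has no ground state. Hence $H_{3,Z}$ has a ground state if and only if $Z>2$.

**Theorem 2.** As $Z\downarrow2$,
$$E(2,Z)-E(3,Z)=\tfrac12(Z-2)^2\,(1+o(1)).$$

For a nucleus of mass $M$, removing the centre of mass gives $H^M_{N,Z}=H_{N,Z}+\frac1{2M}(\sum_jp_j)^2$, where $p_j=-i\nabla_j$. Let $E^M(N,Z)$ be the bottom of its spectrum.

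**Theorem 3.** If $M\ge5000$, then $E^M(3,2)=E^M(2,2)$, and $H^M_{3,2}$ has no ground state.

This covers $^3$He ($M\approx5496$) and $^4$He ($M\approx7294$). The main theorem of [L] is the case $Z=2$, $M=\infty$. We do not treat four or more electrons.

**Ideas used from elsewhere.** From [L] we take the separation of an outer electron from the exact two-electron ground state, and the use of second moments of the electron distance. Bounding the repulsion by inverting a compression of that distance goes back to Bazley [B] and Hill [H].

The new ingredients are a non-orthogonal decomposition with an exact energy identity, a single compression controlling both the outer electron and the remainder, and two-electron estimates that need only an upper bound on the energy.

## 2. Notation and two lemmas

Put $\lambda=1/Z$, $r=|x|$, $T=-\Delta/2$ and $h=T-1/r$. After scaling, $Z^{-2}H_{N,Z}$ becomes
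$$H_N=\sum_j h_j+\sum_{i<j}V_{ij},\qquad V_{ij}=\lambda/r_{ij},\qquad r_{ij}=|x_i-x_j|.$$
We write $K[f]=\langle f,Kf\rangle$ for quadratic forms. All functions may be taken real.

Let $\omega=\pi^{-1/2}e^{-r}$, $P=|\omega\rangle\langle\omega|$ and $Q=1-P$. Let $S$ project onto the eigenspace $h=-1/8$, and let $\Lambda$ project onto functions with zero spherical means. We use these standard facts about hydrogen:

- $h\ge-\frac18$ on $\operatorname{Ran}Q$, $\;h\ge-\frac1{18}$ on $\operatorname{Ran}(Q-S)$, and $T\le2h+2$.
- The functions $x^j\omega$, $j=1,2,3$, are orthonormal. Also $\|r^2\omega\|^2=\frac{45}2$ and $\|Qr^2\omega\|^2=\frac{27}2$.
- $Sr^2S$ equals $42$ on the $2s$ state and $30$ on the $2p$ states.
- $\int|x-x'|\,\omega(x')^2dx'=r+\frac1r-(\frac1r+\frac12)e^{-2r}$.

For $k,k'\in\operatorname{Ran}Q$, expanding $r_{12}^2$ gives
$$\begin{aligned}\|r_{12}(k\otimes\omega+\omega\otimes k')\|^2&=(r^2+3)[k]+(r^2+3)[k']-4\sum_j\langle k,x^j\omega\rangle\langle x^j\omega,k'\rangle\\&\le B_0[k]+B_0[k'],\end{aligned}\tag{1}$$
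where $B_0=Q(r^2+3+2\Lambda)Q$.

**Lemma 1.** Let $\rho>0$ and $A\ge\text{const}>0$ be self-adjoint. Let $\mathcal J$ be a contraction with $\|\rho\mathcal Jg\|\le\|Ag\|$ for $g\in D(A)$. Then $\rho^{-1}\ge\mathcal JA^{-1}\mathcal J^*$.

*Proof.* The Heinz–Kato inequality gives $\rho[\mathcal Jg]\le A[g]$. Hence $\rho^{-1}[\Xi]\ge2\langle\mathcal Jg,\Xi\rangle-A[g]$. Take $g=A^{-1}\mathcal J^*\Xi$. ∎

Call a self-adjoint operator $A\ge\text{const}>0$ on $\operatorname{Ran}Q$ *admissible* if, as forms,
$$A^2\le Q\big(\max(r^2,16.8)+7.1+4\Lambda\big)Q .$$

**Lemma 2.** If $A$ is admissible, then $(h+A^{-1})[y]\ge T[y]/500$ for all $y\in H^1\cap\operatorname{Ran}Q$.

*Proof.* Let $a=\max(r^2+7.2,\,24)^{1/2}$ and $U=1/a$. Then $0\le a-\sqrt{24}\le(r-4)_+$. The expectations of $(r-4)_+$ and $(r-4)_+^2$ in $\omega$ are $25.5e^{-8}$ and $31e^{-8}$. It follows that $U[\omega]>1/5$ and
$$(QaQ)^2=Qa^2Q-|Qa\omega\rangle\langle Qa\omega|\ge Q(a^2-0.1)Q.$$
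Define $A_*$ to be $QaQ$ on radial functions and $(a^2+3.9)^{1/2}$ on $\operatorname{Ran}\Lambda$. Then $A^2\le A_*^2$, so $A^{-1}\ge A_*^{-1}$. It suffices to treat $A_*$ in each sector.

*Nonradial sector.* The positive function $v=r^2/(r+3)^3$ solves $-\frac12v''+r^{-2}v=\frac{18}{r(r+3)^2}v$. Thus $T\ge\frac{18}{r(r+3)^2}$ on $\operatorname{Ran}\Lambda$, as in [L]. The function
$$(r+3)^2\big(1-r(a^2+3.9)^{-1/2}\big)$$
is at most $(r+3)^2(1-r/5.3)<16$ for $r^2\le16.8$. For $r^2\ge16.8$ it is at most $5.55(1+3/r)^2<17$. So $h+A_*^{-1}\ge T/18$ in this sector.

*Radial sector.* Subtract a multiple of $\omega$ from $y$ to obtain a function $g$ vanishing at $r=2$. Then $y=Qg$. Since $(QaQ)^{-1}=U-|U\omega\rangle\langle U\omega|/U[\omega]$,
$$(h+A_*^{-1})[y]=(h+U)[g]+\tfrac12\langle\omega,g\rangle^2-\frac{\langle U\omega,g\rangle^2}{U[\omega]}.$$
Write $U=24^{-1/2}-D$, so that $0\le D\le(r-4)_+/24$. The last fraction is at most $\frac{10}{24}\langle\omega,g\rangle^2+10\langle D\omega,g\rangle^2$. Therefore
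$$(h+A_*^{-1})[y]\ge(h+U)[g]-10\langle D\omega,g\rangle^2.\tag{2}$$

Put $v=\sqrt{4\pi}\,rg$, so that $T[g]=\frac12\int v'^2$. On $r<2$ with Dirichlet condition we have $h\ge-\frac18$, because the $2s$ function has its node at $2$. Hence, on this ball,
$$h+U-\tfrac1{100}T=\tfrac{49}{50}h+\tfrac1{100}(T-2/r)+U\ge-\tfrac18-\tfrac1{50}+24^{-1/2}>0.$$

On $r>2$ we have $1/r-U\le3.6/r^3$, since $r^2-r^3/\sqrt{24}\le32/9$. The function $\sqrt r\,J_1(2\sqrt{7.34/r})$ solves $-w''=7.34\,w/r^3$. It is positive for $r\ge2$, because the first positive zero of $J_1$ exceeds $3.8317$. Thus
$$\int_2^\infty v'^2\ge7.34\int_2^\infty v^2r^{-3}.$$
Also $|v(r)|\le\sqrt{r-2}\,\|v'\|_{L^2(2,\infty)}$ and $\sqrt{r-2}\le(r+2)/4$. Consequently
$$|\langle D\omega,g\rangle|\le\frac{\|v'\|_{L^2(2,\infty)}}{48}\int_4^\infty(r-4)r(r+2)e^{-r}dr\le0.02\,\|v'\|_{L^2(2,\infty)},$$
the integral being $50e^{-4}$. Since $\frac12-\frac{3.6}{7.34}-0.004>0.005$, the right side of (2) is at least $T[g]/100$.

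Finally, $\langle\omega,g\rangle=\int2(r+1)e^{-r}v'\,dr$ and $\|\nabla\omega\|=1$. So $P$ has norm $\sqrt5$ on $\dot H^1$. A nontrivial idempotent on a Hilbert space has the same norm as its complement, so $T[y]\le5T[g]$. ∎

## 3. The two-electron ground state

Let $0.499\le\lambda\le1$, and write $E=\inf\operatorname{spec}H_2=-\frac12-I$.

The Hylleraas function $(1+r_{12}/4)\,\omega\otimes\omega$ has squared norm $\frac{79}{32}$. The forms $T_1+T_2$, $\;r_1^{-1}+r_2^{-1}$ and $r_{12}^{-1}$ take the values $\frac{65}{32}$, $\frac{71}{16}$ and $\frac{323}{256}$ on it. Optimizing over dilations gives
$$I\ge I_*(\lambda):=\frac{(1136-323\lambda)^2}{1314560}-\frac12>0.429\,(1-\lambda).\tag{3}$$
The last inequality holds because the difference is a quadratic with negative discriminant.

Thus $E$ is an isolated simple eigenvalue. Its normalized eigenfunction $\varphi$ is positive, symmetric, rotation invariant and exponentially decaying. Write
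$$\varphi=c\,(\omega\otimes\omega+X_1+X_0),\qquad X_1\in\operatorname{Ran}(P_1Q_2+Q_1P_2),\quad X_0\in\operatorname{Ran}Q_1Q_2,$$
with $c>0$. Set
$$\xi_i=\|X_i\|^2,\qquad w_i=c^2\xi_i,\qquad q=\|Q_1\varphi\|^2=\tfrac12w_1+w_0,\qquad\beta=0.086.$$

**Lemma 3.** We have $\big(I-\frac{1-\lambda}8\big)\xi_1+\big(I+\frac14\big)\xi_0\le\beta\lambda$.

*Proof.* Let $X=X_1+X_0$ and $Y=X+\frac12\omega\otimes\omega$. Pairing the eigenvalue equation with $X$ gives
$$(h_1+h_2-E)[X]+\lambda\,r_{12}^{-1}[Y]=\tfrac5{32}\lambda.\tag{4}$$
For $k\perp\omega$, let $\mathcal J(\alpha,k)=\alpha\,\omega\otimes\omega+(k\otimes\omega+\omega\otimes k)/\sqrt2$. By (1) and the inequality $6+27/4.1<12.6$,
$$\|r_{12}\mathcal J(\alpha,k)\|^2\le6\alpha^2+2\sqrt2\,\alpha\langle r^2\omega,k\rangle+B_0[k]\le12.6\,\alpha^2+(B_0+4.1)[k].$$
The operator $A=(B_0+4.1)^{1/2}$ is admissible. By Lemma 2, $h+\lambda A^{-1}\ge(1-\lambda)h\ge-\frac{1-\lambda}8$ on $\operatorname{Ran}Q$.

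Write $X_1=\mathcal J(0,k)$. By Lemma 1, the left side of (4) is at least
$$(h+I+\lambda A^{-1})[k]+(I+\tfrac14)\xi_0+\frac{\lambda}{4\sqrt{12.6}}.$$
The claim follows from $\frac5{32}-\frac1{4\sqrt{12.6}}<\beta$. ∎

Now let $\lambda\le0.7$. Multiply Lemma 3 by $c^2=1-w_1-w_0$ and replace $I$ by $I_*$. Since $I_*+\beta\lambda\le\frac14+\frac{1-\lambda}4$, we obtain
$$q\le\frac{\beta\lambda}{2\left(I_*-\frac{1-\lambda}8+\beta\lambda\right)}.\tag{5}$$

Define
$$m_k=r_1^k[\varphi],\qquad s=\|r_1\Lambda_1\varphi\|^2,\qquad\kappa=\sqrt{2I_*},\qquad d_k=(k+3)\kappa-2+2\lambda.$$
The next lemma is in the spirit of the Schrödinger inequalities of [HO].

**Lemma 4.** For $0.499\le\lambda\le0.7$,
$$d_1m_1+\tfrac s2\le3+\lambda,\qquad d_2m_2\le6m_1+2\lambda,$$
$$d_3m_3\le10m_2+2\lambda m_1,\qquad d_4m_4\le15m_3+2\lambda m_2.$$

*Proof.* Fix $x_1$ and put $r=|x_1|$. Cauchy–Schwarz in $x_2$ gives $r_{12}^{-1}\ge P_2/(r+1/r)$. With $u=\lambda r/(r^2+1)\le\frac38$, this yields
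$$h_2+V_{12}\ge-\tfrac12+u+(\tfrac38-u)\Lambda_2.$$
Rotation invariance gives $\Lambda_2\varphi=\Lambda_1\varphi$. Expanding $\int r^{k+1}(\partial_r\varphi+\kappa\varphi)^2\ge0$ and adding the angular derivatives gives
$$\int r^{k+1}|\nabla_1\varphi|^2\ge(k+3)\kappa\,m_k-\kappa^2m_{k+1}+2r^{k-1}[\Lambda_1\varphi].$$
Insert both bounds into $2\langle r^{k+1}\varphi,(H_2-E)\varphi\rangle=0$. Since $\kappa^2\le2I$,
$$d_km_k+\Big(2r^{k-1}+(\tfrac34-2u)r^{k+1}\Big)[\Lambda_1\varphi]\le\frac{(k+1)(k+2)}2m_{k-1}+2\lambda\frac{r^k}{r^2+1}[\varphi].$$
For $k=1$, use $2+\frac34r^2-2\lambda r\ge\frac12r^2$. For $k=2,3,4$, drop the second term on the left. ∎

On this interval $\kappa<0.67$ and $I_*'<-0.44$. Hence each $d_k$ decreases in $\lambda$, and $d_1d_2<4.5$. In particular,
$$m_2+\tfrac23s\le\frac{6(3+\lambda)/d_1+2\lambda}{d_2}.$$
All these upper bounds, and (5), increase with $\lambda$. Evaluating at right endpoints gives the following table. Its last row defines a number $\ell$ with $\lambda/\ell\le I$.

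**Table 1.**

| $\lambda\in$ | $[0.499,0.52]$ | $[0.52,0.6]$ | $[0.6,0.7]$ |
|---|---|---|---|
| $I\ge$ | 0.2128 | 0.1753 | 0.1298 |
| $d_1,d_2\ge$ | 1.649, 2.302 | 1.568, 2.160 | 1.438, 1.947 |
| $d_3,d_4\ge$ | 2.954, 3.606 | 2.752, 3.344 | 2.457, 2.966 |
| $m_1\le$ | 2.135 | 2.296 | 2.574 |
| $m_2+\frac23s\le$ | 6.02 | 6.94 | 8.66 |
| $m_3\le$ | 21.2 | 26.3 | 36.8 |
| $m_4\le$ | 90 | 121 | 191 |
| $q\le$ | 0.114 | 0.146 | 0.198 |
| $\ell^2$ | 6 | 11.8 | 29.1 |

## 4. An energy identity

In each spin component of a three-electron state, two spin labels agree. That component is antisymmetric in the corresponding positions. Conversely, a function antisymmetric in $x_1,x_2$ gives a fermionic state with the same Rayleigh quotient. So it suffices to study
$$\mathcal E=(H_3-E)[\psi],\qquad\psi\in H^1(\mathbb R^9)\text{ antisymmetric in }x_1,x_2.$$

Subscripts on $f,g,y,F$ and $\varphi$ indicate variables. Let $R$ be the operator with integral kernel $\varphi$. For any $f\in H^1(\mathbb R^3)$, write
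$$\psi=f_1\varphi_{23}-f_2\varphi_{13}+\eta,\qquad\zeta=f_1\varphi_{23}+\eta.$$
Then
$$\mathcal E=2h_1[\zeta]+(h_3-E)[\eta]+\mathcal W,\qquad \mathcal W=2V_{13}[\zeta]+V_{12}[\psi]+2(h-E)[Rf].\tag{6}$$

To prove this, put $L_i=h_i+h_3+V_{i3}-E$, so that
$$H_3-E=L_1+L_2-(h_3-E)+V_{12}.$$
Since $L_1$ annihilates $f_2\varphi_{13}$, we have $L_2[\psi]=L_1[\psi]=L_1[\zeta]$. Expanding and using the antisymmetry of $\eta$ gives
$$2(h_3-E)[\zeta]-(h_3-E)[\psi]=(h_3-E)[\eta]+2(h-E)[Rf].$$
This proves (6).

We now choose
$$f=c^{-1}\iint\omega(x_2)\omega(x_3)\,\psi(\cdot,x_2,x_3)\,dx_2\,dx_3.$$
Antisymmetry gives $f\perp\omega$ and $P_iP_j\eta=0$ for all $i\ne j$. Thus $\eta=\eta_1+\eta_0$, where $(P_1+P_2+P_3)\eta_n=n\eta_n$. Since $P_1\zeta=P_1\eta$, identity (6) becomes
$$\mathcal E=2h_1[Q_1\zeta]+h_3[Q_3\eta]+I\|\eta_1\|^2+(I+\tfrac12)\|\eta_0\|^2+\mathcal W.\tag{7}$$
We will also use
$$2\|Q_1\eta_n\|^2+\|Q_3\eta_n\|^2=(3-n)\|\eta_n\|^2.\tag{8}$$

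## 5. The range $0.499\le\lambda\le0.7$

Define
$$F=Q\iint\varphi_{23}\,\eta\,dx_2dx_3,\qquad y=f+F,\qquad v=Q_1\eta-F_1\varphi_{23}.$$
Then $Q_1\zeta=y_1\varphi_{23}+v$, and $v$ is orthogonal to $\varphi$ in the variables $x_2,x_3$. Hence $h_1[Q_1\zeta]=h[y]+h_1[v]$.

On $L^2(\mathbb R^9)\oplus L^2(\mathbb R^9)\oplus L^2(\mathbb R^3)$, put
$$\rho=r_{13}\oplus r_{12}\oplus\ell,\qquad\Xi=\big(\zeta,\ \psi/\sqrt2,\ Rf\big).$$
Since $h-E\ge I\ge\lambda/\ell$, we have $\mathcal W\ge2\lambda\,\rho^{-1}[\Xi]$. For $g\in\operatorname{Ran}Q$, define
$$Jg=\frac1{\sqrt2}\Big(g_1\varphi_{23},\ \frac{g_1\varphi_{23}-g_2\varphi_{13}}{\sqrt2},\ Rg\Big).$$
The map $J$ is an isometry, because $\langle g_1\varphi_{23},g_2\varphi_{13}\rangle=\|Rg\|^2$. Also $J^*\Xi=\sqrt2\,y$.

We use the following constants.

**Table 2.**

| $\lambda\in$ | $[0.499,0.52]$ | $[0.52,0.6]$ | $[0.6,0.7]$ |
|---|---|---|---|
| $b$ | 6.9 | 8.4 | 12.3 |
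| $\Gamma_0$ | 53 | 74 | 132 |
| $\tau$ | 0.2 | 0.64 | 4 |
| $\nu$ | 0.028 | 0.04 | 0.0625 |

By Table 1, they satisfy
$$m_2+\tfrac23s+3.88+\sqrt{qm_4}+\ell^2q\le2b,\qquad2q(181.5+b^2)\le\Gamma_0,\tag{9}$$
$$\nu^2(50+\Gamma_0/\tau)\le\lambda^2,\qquad I-\tfrac14+2\nu\ge0.004,\qquad\nu\le\tfrac1{16}.\tag{10}$$

### Step 1: the second moment on the range of $J$

We claim that
$$\|\rho Jg\|^2\le B[g],\qquad B=Q(r^2+b+3\Lambda)Q.\tag{11}$$
Expanding the squared distances gives
$$2\|\rho Jg\|^2=2(r^2+m_2)[g]-2\langle Rg,Rr^2g\rangle+2\sum_j\|Rx^jg\|^2+\ell^2\|Rg\|^2.$$

Let $K_1=RQ$ and $K_2=Rr^2Q$. Their Hilbert–Schmidt norms satisfy $\|K_1\|_2^2=q$ and $\|K_2\|_2^2\le m_4$. In particular, $\|Rg\|^2\le q\|g\|^2$. Moreover,
$$\operatorname{Tr}K_1^*K_2=m_2-\langle P_1\varphi,r_1^2\varphi\rangle\ge m_2-3.88,$$
because the largest eigenvalue of $\frac12(Pr^2+r^2P)$ is $\frac12(3+\sqrt{22.5})$. For $t>0$,
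$$-2\langle K_1g,K_2g\rangle\le\tfrac12\|tK_1-t^{-1}K_2\|_2^2\,\|g\|^2.$$
Optimizing $t$ bounds this by $(\sqrt{qm_4}-m_2+3.88)\|g\|^2$.

The positive operator $\sum_jx^jR^2x^j$ has trace $m_2$ and commutes with rotations. On $\operatorname{Ran}\Lambda$ its eigenvalues have multiplicity at least $3$, so its norm there is at most $m_2/3\le3$. For radial $g$, the functions $x^jg/r$ are orthogonal, lie in $\operatorname{Ran}\Lambda$, and have squared norm $\|g\|^2/3$. Hence
$$\sum_j\|Rx^jg\|^2\le\tfrac13\|R\Lambda r\|_2^2\|g\|^2=\tfrac s3\|g\|^2.$$
Together with (9), these bounds prove (11).

### Step 2: enlarging the test space

Let
$$\Pi=(S_1P_3+P_1S_3)Q_2\ \oplus\ (S_1P_2+P_1S_2)Q_3\ \oplus\ 0.$$
For $k\in\operatorname{Ran}\Pi$, (1) gives $\|\rho k\|^2\le45\|k\|^2$. We claim that
$$\Gamma k:=J^*\rho^2k-BJ^*k\quad\text{satisfies}\quad\|\Gamma k\|^2\le\Gamma_0\|k\|^2.\tag{12}$$

The vector $k$ has four pieces. In each piece, let $x$ be the variable carrying $S$ and $x'$ the variable carrying $P$. Each integral in $J^*$ leaves either $x$ or $x'$ free. If $x'$ is left free, the projection $Q$ in $J^*$ annihilates the result. Therefore $J^*k\in\operatorname{Ran}S$, and on each piece $J^*(|x|^2+b+3\Lambda_x)k=BJ^*k$. So, on each piece,
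$$\Gamma k=J^*\big(|x'|^2-b-3\Lambda_x-2x\cdot x'\big)k.$$

By parity in $x'$, the operator in parentheses multiplies the squared norm of a piece by at most $13.5+b^2+4\cdot42$. Adding the two pieces within a component costs at most a factor $2$. The resulting vector lies in the range of $\Theta=Q_2\oplus Q_3\oplus0$, and
$$\|\Theta Jg\|^2=q\|g\|^2-\tfrac12\|QRg\|^2\le q\|g\|^2.$$
Now (12) follows from (9).

Consider the contraction $\mathcal J(g,k)=Jg+(1-JJ^*)k$ on $\operatorname{Ran}Q\oplus\operatorname{Ran}\Pi$. Put $j=J^*k$. By (11) and (12),
$$\begin{aligned}\|\rho\mathcal J(g,k)\|^2&\le B[g-j]+2\langle g-j,Bj+\Gamma k\rangle+45\|k\|^2\\&=B[g]-B[j]+2\langle g-j,\Gamma k\rangle+45\|k\|^2\\&\le(B+\tau)[g]+(50+\Gamma_0/\tau)\|k\|^2.\end{aligned}$$
The last step uses $B[j]\ge30\|j\|^2$ and $\Gamma_0\le150$. With $A=(B+\tau)^{1/2}$, Lemma 1 and (10) give
$$\mathcal W\ge4\lambda A^{-1}[y]+2\nu\,\|\Pi(\Xi-\sqrt2Jy)\|^2.\tag{13}$$

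### Step 3: the remainder

Put $O_{ij}=P_iQ_j+Q_iP_j$. The first two components of $\Xi-\sqrt2Jy$ are $\eta-F_1\varphi_{23}$ and $(\eta-F_1\varphi_{23}+F_2\varphi_{13})/\sqrt2$. Using $PF=0$ and antisymmetry, we find
$$2\|\Pi(\Xi-\sqrt2Jy)\|^2=2\|S_1O_{23}v\|^2+\|S_3O_{12}\eta\|^2.$$
Thus (7) and (13) give $\mathcal E\ge2(h+2\lambda A^{-1})[y]+\mathcal R$, where
$$\mathcal R=2(h_1+\nu S_1O_{23})[v]+(h_3+\nu S_3O_{12})[Q_3\eta]+I\|\eta_1\|^2+(I+\tfrac12)\|\eta_0\|^2.$$

Since $\nu\le\frac18-\frac1{18}$, we have $h+\nu S\ge-\frac18+\nu$ on $\operatorname{Ran}Q$. Split $F=F^{(1)}+F^{(0)}$ according to $\eta=\eta_1+\eta_0$. Then $\|F^{(n)}\|^2\le w_n\|\eta_n\|^2$, and
$$\|v\|^2=\|Q_1\eta\|^2-\|F\|^2,\qquad\|O_{23}v\|^2\ge\|Q_1\eta_1\|^2-2\langle F,F^{(1)}\rangle.$$
With (8), this gives
$$\mathcal R\ge(I-\tfrac14+2\nu)\|\eta_1\|^2+(I+\tfrac18)\|\eta_0\|^2+\tfrac14\|F\|^2-4\nu\langle F,F^{(1)}\rangle.$$
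We have $4\nu\le\frac14$ and $\sqrt{w_1w_0}\le q/\sqrt2<0.144$. So the last two terms are at least
$$4\nu\langle F,F^{(0)}\rangle\ge-\tfrac14\|F^{(1)}\|\|F^{(0)}\|\ge-0.036\|\eta_1\|\|\eta_0\|\ge-0.002\|\eta_1\|^2-0.17\|\eta_0\|^2.$$
Hence $\mathcal R\ge0.002\|\eta\|^2$. In the first column, even $\mathcal R\ge0.016\|\eta\|^2$. We have proved
$$\mathcal E\ge2(h+2\lambda A^{-1})[y]+0.002\|\eta\|^2.\tag{14}$$

For $\lambda\ge\frac12$, each column satisfies $16.8+b+\tau\le23.9\cdot4\lambda^2$. Therefore $A/(2\lambda)$ is admissible, and Lemma 2 gives
$$\mathcal E\ge0.004\,T[y]+0.002\|\eta\|^2\qquad(\tfrac12\le\lambda\le0.7).$$
If the right side vanishes, then $y=0$ and $\eta=0$, so $f=0$. Thus $\mathcal E>0$ for $\psi\ne0$.

## 6. The range $0.7\le\lambda\le1$

Here a simpler bound on the repulsion suffices. Let $G=B_0^{-1/2}$, extended by $G\omega=0$. Lemma 1 and (1) give $r_{ij}^{-1}\ge G_iP_j+P_iG_j$. Lemma 2 gives $h+\lambda G\ge(1-\lambda)h$ on $\operatorname{Ran}Q$.

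Drop the nonnegative term $(h-E)[Rf]$ in (7), and use $P_2\psi=P_2\zeta$. This gives
$$\begin{aligned}\mathcal E\ge{}&2\big(h_1+\lambda G_1(P_2+P_3)\big)[Q_1\zeta]+\big(h_3+\lambda G_3(P_1+P_2)\big)[Q_3\eta]\\&+I\|\eta_1\|^2+(I+\tfrac12)\|\eta_0\|^2.\end{aligned}\tag{15}$$

**Table 3.**

| $\lambda\in$ | $[0.7,0.78]$ | $[0.78,0.93]$ | $[0.93,1]$ |
|---|---|---|---|
| $\gamma$ | 0.30 | 0.28 | 0.25 |
| $\theta$ | 0.86 | 0.80 | 0.71 |
| $p$ | 1.08 | 0.82 | 0.61 |

By (3) and direct substitution, these constants satisfy
$$I>(\gamma+\tfrac18)(1-\lambda),\qquad I+\tfrac14>\gamma,\tag{16}$$
$$\frac1{2\lambda}+\frac\beta{2\gamma}\le\theta,\qquad p\le\gamma+\frac{\gamma(\gamma-\frac18)}{\beta\lambda},\qquad19.8\,\theta+\frac1{p^2(1-\theta)}\le23.9.\tag{17}$$

For $n=0,1$, write $Q_1\eta_n=t_n\otimes X_n+\eta_n'$, with $\eta'_n$ orthogonal to $X_n$ in the variables $x_2,x_3$. Take $t_n=0$ if $X_n=0$. The projection of $t_n\otimes X_n$ onto functions antisymmetric in $x_1,x_2$ has squared norm at most $\frac12\xi_n\|t_n\|^2$. Therefore
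$$\|\eta_n\|^2\ge2\xi_n\|t_n\|^2.\tag{18}$$

Put $u=cf$, $\;\alpha_1=1-\lambda$, $\;\alpha_0=1$, $\;\mu_n=\alpha_n\xi_n$ and $\mu=\mu_0+\mu_1$. Lemma 3 and (16) give $\mu\le\beta\lambda/\gamma$. We have
$$Q_1\zeta=u\otimes\omega\otimes\omega+\sum_n\big((u+t_n)\otimes X_n+\eta_n'\big).$$
In (15), bound the operators acting on $\eta_n'$ and $Q_3\eta_n$ below by $-\alpha_n/8$. By (8),
$$\begin{aligned}\mathcal E\ge{}&2(h+2\lambda G)[u]+2\sum_n\mu_n\big(h[u+t_n]+\tfrac18\|t_n\|^2\big)\\&+\big(I-\tfrac{1-\lambda}4\big)\|\eta_1\|^2+(I+\tfrac18)\|\eta_0\|^2.\end{aligned}$$
By (16), the coefficient of $\|\eta_n\|^2$ strictly exceeds $\alpha_n(\gamma-\frac18)$. So (18) gives, for some $\varepsilon>0$,
$$\tfrac12\mathcal E\ge(h+2\lambda G)[u]+\sum_n\mu_n\big(h[u+t_n]+\gamma\|t_n\|^2\big)+\varepsilon\|\eta\|^2.$$

Let $t=(1+\mu)^{-1}\sum_n\mu_nt_n$ and $\tilde y=u+t$. Convexity of the nonnegative form $h+\frac18$ on $\operatorname{Ran}Q$ gives
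$$h[u]+\sum_n\mu_nh[u+t_n]\ge(1+\mu)h[\tilde y]-\tfrac18\sum_n\mu_n\|t_n\|^2+\tfrac{1+\mu}8\|t\|^2.$$
Cauchy–Schwarz gives $(1+\mu)^2\|t\|^2\le\mu\sum_n\mu_n\|t_n\|^2$. With the first two conditions in (17), we obtain
$$\tfrac12\mathcal E\ge(1+\mu)\big(h[\tilde y]+\theta^{-1}G[u]+p\|t\|^2\big)+\varepsilon\|\eta\|^2.$$

Minimizing over all splittings $u+t=\tilde y$ gives
$$\theta^{-1}G[u]+p\|t\|^2\ge\tilde A^{-1}[\tilde y],\qquad\tilde A=\theta B_0^{1/2}+p^{-1}.$$
By convexity, $\tilde A^2\le\theta B_0+\frac1{p^2(1-\theta)}$. The last condition in (17) shows that $\tilde A$ is admissible. Lemma 2 yields
$$\tfrac12\mathcal E\ge T[\tilde y]/500+\varepsilon\|\eta\|^2,$$
so again $\mathcal E>0$ for $\psi\ne0$.

**Proof of Theorem 1.** For $1\le Z\le2$, Sections 5 and 6 show that $(H_3-E)[\psi]>0$ for every nonzero $\psi$. The HVZ theorem then gives $E(3,Z)=E(2,Z)$, and this energy is not an eigenvalue. For $Z<1$, Lieb's theorem excludes a ground state, and HVZ again gives equality. For $Z>2$, Zhislin's theorem gives a ground state. ∎

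## 7. Proof of Theorem 2

Let $z=1-2\lambda=(Z-2)/Z\downarrow0$. We must show that $\inf\mathcal E/\|\psi\|^2=-\frac12z^2(1+o(1))$. All constants and $o(1)$ terms below are independent of $\psi$.

**Upper bound.** Apply (6) with $\eta=0$ and $f=(z^3/\pi)^{1/2}e^{-zr}$. Since $f,\varphi>0$, the exchange term in $V_{12}[\psi]$ is negative. Newton's theorem then gives
$$\tfrac12\mathcal E\le(T-z/r)[f]+(h-E)[Rf]=-\tfrac12z^2+(h-E)[Rf].$$
By the equation for $\varphi$ and positivity,
$$(h-E)[Rf]=-\langle f\otimes Rf,(h_1+V_{12})\varphi\rangle\le\|Rf\|\,\|Rhf\|.$$
The bound on $m_4$ gives $\|Rg\|\le C\|g/(1+r^2)\|$. Also $|f|+|hf|\le Cz^{3/2}(1+1/r)$. Hence $(h-E)[Rf]\le Cz^3$. Since $\|\psi\|^2\le2$, we get $\mathcal E/\|\psi\|^2\le-\frac12z^2+Cz^3$ for small $z$.

**Lower bound.** In the first column $b+\tau=7.1$, so the operator $A$ in (14) is admissible. Let $\mathfrak q=h+A_*^{-1}$, with $A_*$ as in the proof of Lemma 2. Then
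$$\tfrac12\mathcal E\ge(1-z)\mathfrak q[y]-z\,r^{-1}[y]+0.001\|\eta\|^2,\qquad\mathfrak q\ge T/500.\tag{19}$$

We may assume $\mathcal E\le0$. Since $r^{-1}[y]\le\|y\|\|\nabla y\|$, (19) implies $T[y]+\|\eta\|^2\le Cz^2\|y\|^2$. Hardy's inequality gives $\|Rf\|\le C\|\nabla y\|+\|\eta\|$. Therefore
$$\|\psi\|^2=2\|y\|^2-2\|F\|^2-2\|Rf\|^2+\|\eta\|^2=(2+O(z^2))\|y\|^2.\tag{20}$$

On $\operatorname{Ran}Q$, write $\mathfrak q=T-\mathfrak b$. The explicit formula for $A_*^{-1}$ and Lemma 2 give
$$0\le\mathfrak b[g]\le C\int\frac{g^2}{r(1+r)^2},\qquad\mathfrak b\le T.$$
Split $y=y_<+y_>$ in Fourier space at momentum $\sqrt z$. Then $\|y_<\|_\infty^2\le C\sqrt z\,T[y]$. In particular,
$$\langle\omega,y_>\rangle^2=\langle\omega,y_<\rangle^2=o(1)T[y].$$
Using the $L^\infty$ bound for $r<z^{-1/4}$ and Hardy's inequality elsewhere, we get $\mathfrak b[Qy_<]=o(1)T[y]$. Also
$$\mathfrak b[Qy_>]\le T[Qy_>]\le T[y_>]+o(1)T[y].$$
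The triangle inequality for $\mathfrak b^{1/2}$ now gives $\mathfrak q[y]\ge T[y_<]-o(1)T[y]$. Next,
$$z\,r^{-1}[y]\le(1+z^{1/4})\,z\,\|y\|\|\nabla y_<\|+(1+z^{-1/4})\sqrt z\,\|\nabla y\|^2.$$
All errors of the form $o(1)T[y]$ can be absorbed using $T\le500\,\mathfrak q$. Thus (19) gives
$$\tfrac12\mathcal E\ge\tfrac{1-o(1)}2\|\nabla y_<\|^2-(1+o(1))z\|y\|\|\nabla y_<\|\ge-\tfrac{1+o(1)}2z^2\|y\|^2.$$
Together with (20), this proves the theorem. ∎

## 8. Proof of Theorem 3

After scaling with the reduced mass, $H^M_{N,2}$ is a positive multiple of $H_N$ with
$$V_{ij}=\frac1{2r_{ij}}+\sigma\,p_i\cdot p_j,\qquad\sigma=\frac1{M+1}<0.0002.$$
We keep the notation $\varphi,E,I$ for this problem. Since $\pm p_1\cdot p_2\le T_1+T_2$, the trial function of Section 3 gives
$$I\ge I_*(\tfrac12)-0.73\sigma>0.2222.$$
A linear change of variables turns $H_2$ into an ordinary Schrödinger operator. So $\varphi$ is again unique, positive, symmetric, rotation invariant and exponentially decaying. The virial theorem and $E\ge-(1-\sigma)^{-1}$ give $(T_1+T_2)[\varphi]\le(1-\sigma)^{-2}<1.001$.

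**The first column of Table 1 remains valid.** Identity (4) acquires the term $\sigma\,p_1\cdot p_2[Y]$, where $Y=\varphi/c-\frac12\omega\otimes\omega$. Its absolute value is at most $2.3\sigma/c^2$. Hence
$$q\le\frac{0.043+2.3\sigma}{2(0.2222-0.0625+0.043)}<0.114.$$

In Lemma 4, the additional term is
$$\sigma\langle r_1^{k+1}\varphi,p_1\cdot p_2\varphi\rangle=\sigma\int r_1^{k+1}\nabla_1\varphi\cdot\nabla_2\varphi\ge-\frac\sigma2\int r_1^{k+1}\big(|\nabla_1\varphi|^2+|\nabla_2\varphi|^2\big).$$
The term containing the gradient of the weight integrates to zero in $x_2$. Moreover,
$$h-\sigma T\ge(1-2\sigma)h-2\sigma\ge-\tfrac12-\sigma+\tfrac38(1-2\sigma)Q.$$
Take $\kappa=0.665$, so that $\kappa^2\le2(I-\sigma)$. For $k=1$, use $2(1-\sigma)+\frac34(1-2\sigma)r^2-r\ge\frac12r^2$. The proof of Lemma 4 then gives the same four inequalities, with $\lambda=\frac12$ and $d_k=(1-\sigma)(k+3)\kappa-1$. These numbers exceed those in the first column, and $d_1d_2<4.5$. So all the bounds in that column hold.

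**The Coulomb part.** Identities (6) and (7) hold with the new $V_{ij}$. Write $\mathcal E=\mathcal E_0+\sigma\mathcal X$, where
$$\mathcal X=2\,p_1\cdot p_3[\zeta]+p_1\cdot p_2[\psi].$$
Section 5 applies unchanged to $\mathcal E_0$, but we now retain some kinetic energy in Step 3.

Put $h'=h+\frac18$ and $\mathcal K=\sum_{i=1}^3h_i'[Q_i\eta]\ge0$. Since $\nu=0.028<\frac5{144}$, on $\operatorname{Ran}Q$ we have
$$h\ge-\tfrac18+\tfrac12h',\qquad h+\nu S\ge-\tfrac18+\nu+\tfrac12h'.$$
This adds $h_1'[v]+\frac12h_3'[Q_3\eta]=\frac12\mathcal K-h'[F]$ to the lower bound for $\mathcal R$.

In the definition of $F$ we may replace $\varphi$ by $\varphi-c\,\omega\otimes\omega$, whose squared norm is at most $2q<\frac14$. Hence $h'[F]\le\mathcal K/8$ and $\|F\|^2\le\|\eta\|^2/4$. We conclude that
$$\mathcal E_0\ge0.004\,T[y]+0.016\|\eta\|^2+\tfrac38\mathcal K.\tag{21}$$

**The recoil term.** Since $\varphi$ is real, it has zero mean momentum. Expanding $\mathcal X$ therefore gives
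$$\mathcal X=\sum_{i<j}p_i\cdot p_j[\eta]+4\big\langle p_1\cdot(p_2+p_3)f_1\varphi_{23},\eta\big\rangle-2\sum_j\|R\,\partial_jf\|^2.$$
Use $\sum_{i<j}p_i\cdot p_j\ge-\sum_iT_i$ and $\|(\nabla_2+\nabla_3)\varphi_{23}\|^2\le4.004$. This gives
$$\mathcal X\ge-\sum_iT_i[\eta]-3\|\nabla f\|^2-17\|\eta\|^2.$$
From $T\le2h+2$ we obtain
$$\sum_iT_i[\eta]\le2\mathcal K+6\|\eta\|^2,\qquad T[F]\le\tfrac14\mathcal K+\tfrac12\|\eta\|^2.$$
Also $\|\nabla f\|^2\le4T[y]+4T[F]$. Thus $\mathcal X\ge-12T[y]-5\mathcal K-29\|\eta\|^2$.

Combining this with (21) and $\sigma<0.0002$ gives
$$\mathcal E\ge0.0016\,T[y]+0.01\|\eta\|^2,$$
which is positive for $\psi\ne0$. The HVZ theorem gives $E^M(3,2)\le E^M(2,2)$. So equality holds, and there is no ground state. ∎
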